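\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Decomposition and realization of jacobian curves of foliations}
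\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the jacobian curve of two arbitrary germs of foliations in $(\C^2,0)$ into packets and compute the intersection numbers of every packet. For non-dicritical generalized curve foliations without common separatrices we prove the converse: each curve satisfying these numerical conditions is equisingular to the jacobian curve of a pair with the same reduction of singularities and the same Camacho--Sad indices. This gives all the possible equisingularity types. Under a rank condition the separatrices can be kept fixed, and the jacobian determinants fill a coset of their conductor ideal. An example shows that the converse fails for dicritical foliations.
\end{abstract}
\maketitle

\section{Introduction}

The level curves of two germs $f,g\in\C\{x,y\}$ are tangent along the \emph{jacobian curve} $f_xg_y-f_yg_x=0$. The topology of the pair does not determine the equisingularity type of this curve, but it does determine a decomposition into packets of branches. For polar curves, where $g$ is a coordinate, this goes back to \cite{KL,Mer}; for general pairs see \cite{KP,Mic,Gwo}.

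Two distinct foliations $\F$ and $\G$ in $(\C^2,0)$, given by $1$-forms $\omega$ and $\eta$, also have a jacobian curve $\J=\J_{\F,\G}$, with equation
$$\omega\wedge\eta=0.$$
N.~Corral \cite[Theorem 6.4]{Cor} decomposed it when $\F$ and $\G$ are non-dicritical generalized curve foliations without common separatrices. Adapting a notion of \cite{KP}, she calls a divisor collinear when the two foliations have the same Camacho--Sad indices on it. Her theorem attaches packets to the non-collinear bifurcation divisors, bounds the multiplicities of some of them and locates their contacts with the separatrices. It leaves a part $J^*$ uncontrolled, and it does not say which curves occur. On the latter question, Jaurez-Rosas, Ortiz-Bobadilla and Voronin \cite{JOV} realize unions of pairwise transversal smooth branches as tangency curves. Their pairs consist of a non-dicritical and a dicritical foliation, generic and described by a single blow-up.

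Our aim is to find all the restrictions that the reduction of singularities and the Camacho--Sad indices impose on the equisingularity type of $\J$. A simple case shows what to expect. The foliations $dy=0$ and $dy+\gamma\,dx=0$ have jacobian curve $\gamma=0$, and their separatrices have contact $n$ exactly when $\gamma(x,0)$ has order $n-1$. So one intersection number is prescribed, and every curve having that intersection number occurs.

Theorem~\ref{th:dec} gives the intersection numbers in general. It holds for any two foliations: dicritical components, saddle-nodes and common separatrices are allowed. It covers all the branches of $\J$, and its conclusions are equalities. We call a curve \emph{admissible} if it satisfies them. The main result, Theorem~\ref{th:main}, says that \emph{for every pair in the class considered in \cite{Cor}, the equisingularity types of the jacobian curves of the pairs with the same data are exactly those of the admissible curves}. No genericity is assumed. The analytic type of the separatrices may change in this theorem. It can be kept fixed under a rank condition, which holds for polar curves, for irreducible separatrices and for positive residues (Theorem~\ref{th:exact}). For dicritical foliations the converse is false (Proposition~\ref{prop:dic}). We do not prove a converse in the presence of saddle-nodes or common separatrices.

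The decomposition comes from intersecting the tangency divisor of the two foliations (see \cite{Bru}) with the exceptional curves. Computations of this kind appear in \cite{Che} for finite morphisms and in \cite{FFM} for a single foliation. Most of the work is in the converse. We first solve $\omega\wedge\eta=\gamma\,dx\wedge dy$ to high order after a ramification, allowing auxiliary poles. We then remove these poles by cutting and regluing the surface, in the spirit of Lins Neto \cite{LN}, and transfer the resulting error of holonomy to a separatrix.

Sections~\ref{sec:inv} and~\ref{sec:dec} contain the local invariants and the decomposition. Section~\ref{sec:log} deals with logarithmic forms and fixed separatrices. The main theorem is proved in Section~\ref{sec:real}, and the dicritical example is given in Section~\ref{sec:dic}.

\section{Local invariants}\label{sec:inv}

\subsection{Foliations along the exceptional divisor}
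A \emph{curve} is a germ of effective divisor, possibly empty or non-reduced. Foliations are given by $1$-forms with coprime coefficients and may be non-singular.

Let $\pi:X\to(\C^2,0)$ be a composition of at least one point blow-up. We regard $X$ as a germ along $\E=\pi^{-1}(0)$, and denote by $E^1$ the component created first. For a component $E$, let $\val(E)$ be its number of corners. For a curve $S$, write $\pi^*S=\widetilde S+\sum\nu_E(S)E$, where $\widetilde S$ is the strict transform. Let $m(E)$ be the value of $\nu_E$ on a generic line. Put $\Omega=\Omega^1_X(\log\E)$ and $\K=\bigwedge^2\Omega$.

Let $N_\F$ be the divisorial part of the zero locus of $\pi^*\omega$ as a section of $\Omega$, and let $\widetilde\omega$ be the resulting section of $\Omega(-N_\F)$. At $P\in E$ take coordinates $(s,t)$ with $E=(s=0)$, and with $\E=(st=0)$ if $P$ is a corner. Then
$$\widetilde\omega=a\,\frac{ds}s+b\,\theta,\qquad \widetilde\eta=a'\,\frac{ds}s+b'\,\theta,$$
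where $\theta=dt/t$ at a corner and $\theta=dt$ elsewhere. The component $E$ is invariant for $\F$ if $a|_E\neq0$, and dicritical otherwise. Define $o_P(\F,E)$ as the order at $P$ of $a|_E$ in the first case, and of $b|_E$ in the second. In the first case $a|_E$ is a section of $\OO_E(-N_\F)$. In the second, $b\theta|_E$ is a $1$-form on $E$ with values in that bundle and logarithmic poles at the corners. Hence
\begin{equation}\label{eq:deg}
d_E(\F):=-N_\F\cdot E=\sum_{P\in E}o_P(\F,E)+
\begin{cases}0&\text{if $E$ is invariant,}\\ 2-\val(E)&\text{if $E$ is dicritical.}\end{cases}
\end{equation}
For invariant $E$, the number $o_P(\F,E)$ is the Milnor number of $\pi^*\F$ along $E$ at $P$, decreased by one if $P$ lies on a second invariant component. The Camacho--Sad index is $\mathcal I_P(\F,E)=-\Res_P(b\theta/a)|_E$.

If $E$ is invariant for both foliations, the restriction of $\widetilde\omega/a-\widetilde\eta/a'$ to $E$ is a global meromorphic $1$-form
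$$\M_E=\Bigl(\frac ba-\frac{b'}{a'}\Bigr)\theta\Big|_E,\qquad \Res_P\M_E=\mathcal I_P(\G,E)-\mathcal I_P(\F,E).$$
It is the intrinsic version of the rational function $\M_E(z)$ of \cite{KP,Cor}.

\subsection{Collinear components and blocks}
\begin{Definition}
The component $E$ is \emph{collinear} if $ab'-a'b$ vanishes on it. Otherwise, $r_E(P)$ denotes the order of $(ab'-a'b)|_E$ at $P$.
\end{Definition}

\begin{Lemma}\label{lem:r}
If $E$ is invariant for both foliations, it is collinear if and only if $\M_E=0$. When $\M_E\ne0$,
$$r_E(P)=o_P(\F,E)+o_P(\G,E)+\ord_P\M_E+\varepsilon_P,$$
where $\varepsilon_P=1$ at corners and $\varepsilon_P=0$ elsewhere. If $E$ is dicritical for exactly one foliation, it is non-collinear and $r_E(P)=o_P(\F,E)+o_P(\G,E)$. If it is dicritical for both, it is collinear.
\end{Lemma}
\begin{proof}
In the first case $(ab'-a'b)\theta=-aa'\M_E$ on $E$, and $\ord_P\theta=-\varepsilon_P$. In the other cases, one or both of $a,a'$ vanish on $E$.
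\end{proof}

Consider the union of the collinear components and of the points $P$ with $r_E(P)>0$ for some non-collinear $E$. Its connected components are the \emph{blocks}. As the dual graph is a tree, a block meets a non-collinear component in at most one point. Put $\chi_E=\val(E)-2+d_E(\F)+d_E(\G)$. The \emph{weights} of a block $W$ are
$$w_E(W)=\begin{cases}\chi_E&\text{if }E\subset W,\\ r_E(P)&\text{if }E\cap W=\{P\},\\ 0&\text{if }E\cap W=\emptyset.\end{cases}$$

Suppose that $\pi$ reduces both foliations and that there are no saddle-nodes. Then $o_P(\F,E)$ is $1$ at the singular points of $\pi^*\F$ that are not corners and $0$ elsewhere, and $\M_E$ has only simple poles. We say that two such pairs \emph{have the same data} if there is a homeomorphism between their exceptional divisors, biholomorphic on each component, that preserves the self-intersections and, for each of the two foliations, the dicritical components, the singular points and the Camacho--Sad indices. The data determine the blocks and their weights.

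\section{Decomposition of the jacobian curve}\label{sec:dec}

\begin{Theorem}\label{th:dec}
Let $\F\neq\G$ be any two foliations and let $\pi$ be as above. Then $\J=\sum_WJ_W$, where $W$ runs over the blocks and $J_W$ consists of the branches whose strict transforms meet $W$. There are integers $\delta_F\ge1$, one for each collinear component $F$, such that for every block $W$:
\begin{enumerate}
\item[(i)] $\bigl(\widetilde J_W+\sum_{F\subset W}\delta_FF\bigr)\cdot E=w_E(W)$ for all components $E$;
\item[(ii)] $(J_W,S)_0=\sum_Ew_E(W)\,\nu_E(S)$ for every curve $S$ with $\widetilde S\cap W=\emptyset$;
\item[(iii)] $\nu_0(J_W)=\sum_Ew_E(W)\,m(E)$ if $E^1\not\subset W$; if $E^1\subset W$, the multiplicity $\nu_0(J_W)$ exceeds this sum by $\delta_{E^1}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $T$ be the zero divisor of the section $\widetilde\omega\wedge\widetilde\eta$ of $\K(-N_\F-N_\G)$. Then $T=\widetilde\J+\sum\delta_FF$, with $\delta_F\geq1$ exactly for the collinear components. The intersection $T\cap\E$ is the union of the blocks. Thus $T$ is a sum of disjoint divisors $T_W=\widetilde J_W+\sum_{F\subset W}\delta_FF$.

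If $E\subset W$, then $T_W\cdot E=T\cdot E=\chi_E$, by \eqref{eq:deg} and $\K\cdot E=\val(E)-2$. On a non-collinear $E$, the divisor $T$ cuts out $\sum r_E(P)P$. This proves (i).

The projection formula gives
$$(J_W,S)_0=T_W\cdot\pi^*S=T_W\cdot\widetilde S+\sum_Ew_E(W)\,\nu_E(S).$$
This proves (ii), and (iii) follows by taking a generic line as $S$.
\end{proof}

\begin{Remark}
Consider the setting of \cite[Theorem 6.4]{Cor}. For a non-collinear bifurcation divisor $E\ne E^1$ we have $\chi_E=b_E-1$, where $b_E+1$ is the valence counted with arrows. Take the packets at the non-corner points of $E$, together with the packet of the dead arc attached to $E$, if there is one. By (iii), their total multiplicity is
$$m(E)\Bigl(b_E-1-\sum{}'\,r_E(P)\Bigr)-m(F).$$
Here $\sum'$ runs over the other corners of $E$, and $F$ is the end of the dead arc; the last term is omitted if there is no dead arc. Dropping $\sum'$ gives the upper bound in that theorem. A block containing $E^1$ contributes to the part $J^*$, and (ii) computes the intersection number of its packet with each separatrix.

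The numbers $r_E(P)$ are intersection numbers with $E$, and the multiplicities in \cite[Theorem 5.2]{Cor} should be read in this sense. For $d(y^3-x^3+x^3y)$ and $dx$, there is a point with $r_{E^1}(P)=2$ at which $\widetilde\J$ is smooth.
\end{Remark}

\begin{Definition}
A curve $\Gamma$ is \emph{admissible} if $\widetilde\Gamma$ meets $\E$ only in the blocks and its packets satisfy (i) for some integers $\delta_F\geq1$. We then put $T_\Gamma=\widetilde\Gamma+\sum\delta_FF$.
\end{Definition}

\section{Logarithmic forms and ramification}\label{sec:log}

In this section and the next, $\F$ and $\G$ are non-dicritical generalized curve foliations. Their curves of separatrices $C=(f=0)$ and $D=(g=0)$ have no common branch. We take as $\pi$ the minimal morphism for which $Z=C+D$ has a smooth strict transform and $\E+\widetilde Z$ has normal crossings. By \cite{CLS}, $\pi$ reduces both foliations. The singular points of $\pi^*\F$ are the corners and the points of $\widetilde C\cap\E$. They are non-degenerate, and their indices lie outside $\mathbb Q_{\ge0}$.

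\subsection{Logarithmic models}
Put $\Omega_C=\Omega^1_X(\log(\E+\widetilde C))$, define $\Omega_D$ likewise, and let $\K_Z=\K(\widetilde Z)$. We identify forms on $(\C^2,0)$ with their pull-backs. For sections of these bundles, $\equiv$ means equality after restriction to $\E$. Given the factorizations $f=\prod f_i$ and $g=\prod g_j$, set
$$\omega_\lambda=\sum\lambda_i\frac{df_i}{f_i},\qquad\eta_\mu=\sum\mu_j\frac{dg_j}{g_j},\qquad\Theta=\omega_\lambda\wedge\eta_\mu.$$
The next lemma is a form of the existence of logarithmic models \cite{Cor03}.

\begin{Lemma}\label{lem:model}
The form $\omega/f$ is a section of $\Omega_C$, and $\omega/f\equiv\omega_\lambda$ for some $\lambda$. The $\lambda_i$ and the residues $\kappa_E$ of $\omega_\lambda$ along the components $E$ are non-zero. Conversely, any section of $\Omega_C$ congruent to $\omega_\lambda$ defines a non-dicritical generalized curve foliation with separatrices $C$ and the same indices as $\F$.
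\end{Lemma}
\begin{proof}
By \eqref{eq:deg}, $(N_\F+\widetilde C)\cdot E=0$ for all $E$, so $N_\F+\widetilde C=\pi^*C$. Hence $\omega/f$ is a section of $\Omega_C$ with nowhere zero residues. Let $\lambda_i$ be its residue along $\widetilde C_i$ at the point $\widetilde C_i\cap\E$. The difference $\omega/f-\omega_\lambda$ has a constant residue $k_F$ along each component $F$. The residue theorem gives $(\sum k_FF)\cdot E=0$ for all $E$, so every $k_F$ is zero. The difference therefore restricts to a holomorphic $1$-form on each $E$, which must vanish. For the converse, the singular points and their linear parts depend only on the restriction to $\E$.
\end{proof}

Fix $\lambda$ and $\mu$ for $\F$ and $\G$ as in the lemma. Then $\Theta$ is a section of $\K_Z$, and its residue along $E$ is a non-zero multiple of $\M_E$. It vanishes on the collinear components, and to order $r_E(P)$ at the points of the others.

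Choose an exceptional divisor $A$ with $-A\cdot E\geq K_X\cdot E+\widetilde Z\cdot E+2$ for all $E$. Then $A\geq\E$. The choice depends only on the dual graph of $Z$.

\begin{Lemma}\label{lem:van}
The sheaves $\OO(-\E)$, $\OO(-A)$, $\Omega_C(-A)$ and $\Omega_D(-A)$ have $H^1=0$ on $X$. If $\omega'\equiv\omega_\lambda$, every global section of $\K_Z(-A)$ equals $\omega'\wedge\beta$ for a global section $\beta$ of $\Omega_D(-A)$.
\end{Lemma}
\begin{proof}
The case of $\OO(-\E)$ follows from $H^1(\OO_X)=0$ and $H^0(\OO_\E)=\C$. For the others we use a standard argument (compare \cite{Lau}). Let $\mathcal V$ be a vector bundle whose restriction to each $E$ is an extension of line bundles of degree at least $K_X\cdot E$. Given an exceptional divisor $Y>0$, choose $E\leq Y$ with $Y\cdot E<0$. The kernel of $\mathcal V|_Y\to\mathcal V|_{Y-E}$ is an extension of line bundles on $E$ of degree at least $K_X\cdot E+E^2+1=-1$. By induction $H^1(\mathcal V|_Y)=0$, and the theorem on formal functions gives $H^1(\mathcal V)=0$.

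The bundles $\Omega_C|_E$ and $\Omega_D|_E$ are extensions of line bundles of degree at least $-2$. So the argument applies to the listed sheaves, and also to $\OO(-A-\widetilde C)$. Since the residues of $\omega'$ do not vanish, the sequence
$$0\to\OO(-\widetilde C)\xrightarrow{\ \omega'\ }\Omega_D\xrightarrow{\ \omega'\wedge\ }\K_Z\to0$$
is exact. Twisting it by $-A$ proves the last assertion.
\end{proof}

\subsection{Ramification}
Choose coordinates with $x=0$ not tangent to $Z$, and take the $f_i$ and $g_j$ to be Weierstrass polynomials in $y$. Put $x=u^n$, with $n$ such that the sets $\Sigma_C$ and $\Sigma_D$ of their Puiseux roots lie in $\C\{u\}$. Let $\Sigma_Z=\Sigma_C\cup\Sigma_D$. The $n$-th roots of unity act on $u$; the words \emph{conjugate} and \emph{invariant} refer to this action. For series $\sigma,\tau\in x\C\{u\}$ put
$$\xi=\frac{dx}x,\qquad\ell_\sigma=\frac{d(y-\sigma)}{y-\sigma},\qquad e_\sigma=\frac{\xi\wedge dy}{y-\sigma},\qquad h(\sigma,\tau)=\ord_x(\sigma-\tau).$$
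Thus $\omega_\lambda=\sum\lambda_\sigma\ell_\sigma$ and $\eta_\mu=\sum\mu_\tau\ell_\tau$, where each root has the exponent of its branch. For a finite set $S$ of such series, stable under conjugation, define
$$\A(S)=\C\{u,y\}\,\xi\oplus\bigoplus_{\sigma\in S}\C\{u\}\,\ell_\sigma,\qquad
\R(S)=\C\{u,y\}\,\xi\wedge dy\oplus\bigoplus_{\sigma\in S}\C\{u\}\,e_\sigma.$$
The space $\R(S)$ is a $\C\{u,y\}$-module, and
\begin{equation}\label{eq:wedge}
\xi\wedge\ell_\sigma=e_\sigma,\qquad\ell_\sigma\wedge\ell_\tau=\frac{x\,\partial_x(\sigma-\tau)}{\sigma-\tau}\,(e_\tau-e_\sigma).
\end{equation}
The last coefficient is holomorphic in $u$, with value $h(\sigma,\tau)$ at $u=0$.

Let $\mathfrak c\subset\C\{x,y\}$ be the conductor ideal of $Z$. It consists of the $\gamma$ for which $\gamma\,dx/(fg)_y$ is holomorphic on the normalization of $Z$ \cite[Chapter IV]{Ser}. For $\gamma\in\C\{x,y\}$ write $\widehat\gamma=\gamma\,dx\wedge dy/(fg)$.

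\begin{Lemma}\label{lem:ram}
\begin{enumerate}
\item[(a)] Let $k\geq1$. An invariant element of $u^k\A(S)$ or $u^k\R(S)$ is a meromorphic form on $(\C^2,0)$ whose only poles are logarithmic poles along the curve with roots $S$. As a logarithmic form on $X$, it vanishes to order at least $k/n$ along each component of $\E$.
\item[(b)] The conditions $\gamma\in\mathfrak c$, \ $\widehat\gamma\in u\R(\Sigma_Z)$ and $\widehat\gamma\in H^0(\K_Z(-\E))$ are equivalent.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) There is no pole along $x=0$, because an invariant function divisible by $u$ is divisible by $x$. Near a generic point of $E=(s=0)$, each of $u$ and $y-\sigma$ is a positive power of $s^{1/n}$ times a unit. Hence $\xi$ and $\ell_\sigma$ have bounded coefficients in the basis $ds/s,dt$, and the claim follows.

(b) Weierstrass division and Lagrange interpolation give $\widehat\gamma=xq\,\xi\wedge dy+\sum b_\sigma e_\sigma$, where $q$ is holomorphic and $b_\sigma\xi$ is the restriction of $\gamma\,dx/(fg)_y$ to $y=\sigma$. So the first two conditions are equivalent. They imply the third by (a). The third implies that the residue of $\widehat\gamma$ along $\widetilde Z$ is holomorphic, which is the first.
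\end{proof}

Let $S_1\supset\Sigma_C$ and $S_2\supset\Sigma_D$ be disjoint finite sets stable under conjugation, with union $S$. Let $\U$ be a $\C\{u\}$-module of functions, stable under conjugation, such that $\U\,\R(\Sigma_Z)\subset\R(S)$. Consider
\begin{gather*}
L:\A(S_1)\oplus\A(S_2)\oplus\U\longrightarrow\R(S)/u\R(S),\\
L(\alpha,\beta,v)=\alpha\wedge\eta_\mu+\omega_\lambda\wedge\beta-v\,\Theta .
\end{gather*}

\begin{Lemma}\label{lem:approx}
Suppose that the image of $L$ contains all the $e_\sigma$ with $\sigma\in S$, and let $\widehat\gamma\equiv\Theta$. For every $k\geq 1$ there are invariant elements $\omega_1\in\omega_\lambda+u\A(S_1)$, $\eta_1\in\eta_\mu+u\A(S_2)$ and $U\in1+u\,\U$ such that
$$U\widehat\gamma-\omega_1\wedge\eta_1\in u^k\R(S).$$
\end{Lemma}
\begin{proof}
For $p\in\C\{y\}$ we have $L(yp\,\xi,0,0)=(\sum_\tau\mu_\tau)\,p\,\xi\wedge dy$. The sum $\sum_\tau\mu_\tau$ is the residue of $\eta_\mu$ along $E^1$, so it is not zero. Hence $L$ is onto.

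The case $k=1$ follows from Lemma~\ref{lem:ram}(b). If the error is $u^kR$, choose $(\alpha,\beta,v)$ with $L(\alpha,\beta,v)=R$ modulo $u$. Add to $(\omega_1,\eta_1,U)$ the average of the conjugates of $u^k(\alpha,\beta,v)$. Since the error is invariant, the new error lies in $u^{k+1}\R(S)$.
\end{proof}

\subsection{Fixed separatrices}
Write $fg\,\Theta=J_{\lambda,\mu}\,dx\wedge dy$, and consider the quadratic form on $\C^{\Sigma_Z}$
$$q_{\lambda,\mu}(p)=\sum_{\sigma\in\Sigma_C,\ \tau\in\Sigma_D}\lambda_\sigma\mu_\tau\,h(\sigma,\tau)\,(p_\sigma-p_\tau)^2 .$$

\begin{Theorem}\label{th:exact}
If $\omega'/f\equiv\omega_\lambda$ and $\eta'/g\equiv\eta_\mu$, then $\omega'\wedge\eta'=\gamma\,dx\wedge dy$ with $\gamma\in J_{\lambda,\mu}+\mathfrak c$. If the kernel of $q_{\lambda,\mu}$ consists only of the constant vectors, every element of $J_{\lambda,\mu}+\mathfrak c$ is obtained in this way.
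\end{Theorem}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:ram}(b). For the second, take $S_1=\Sigma_C$, $S_2=\Sigma_D$ and $\U=0$. By \eqref{eq:wedge},
$$L\Bigl(\sum\lambda_\sigma p_\sigma\ell_\sigma,\,-\sum\mu_\tau p_\tau\ell_\tau,\,0\Bigr)=\sum\lambda_\sigma\mu_\tau\,h(\sigma,\tau)(p_\sigma-p_\tau)(e_\tau-e_\sigma).$$
Up to sign, this linear map of $p$ has the matrix of $q_{\lambda,\mu}$. Its image therefore consists of all the combinations of the $e_\sigma$ whose coefficients add up to zero. The coefficients of $L(\xi,0,0)=\sum\mu_\tau e_\tau$ have non-zero sum, so Lemma~\ref{lem:approx} applies. For large $k$, the error $\widehat\gamma-\omega_1\wedge\eta_1$ is a section of $\K_Z(-A)$. By Lemma~\ref{lem:van} it equals $\omega_1\wedge\beta$. Take $\omega'=f\omega_1$ and $\eta'=g(\eta_1+\beta)$.
\end{proof}

The rank condition holds if all the $\lambda_i$ and $\mu_j$ are positive. It is unaffected by rescaling $\lambda$ or $\mu$, so it holds whenever $C$ and $D$ are irreducible, as for a branch and one of its approximate roots. It also holds when $\G$ is non-singular, since then $\Sigma_D$ has a single element. This is the case of polar curves.

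\section{Realization of admissible curves}\label{sec:real}

We keep the hypotheses and notation of Section~\ref{sec:log}. No condition on $q_{\lambda,\mu}$ is imposed.

\begin{Theorem}\label{th:main}
Let $\F$ and $\G$ be non-dicritical generalized curve foliations without common separatrices, and let $\Gamma$ be an admissible curve. There is a pair $(\F',\G')$ with the same data and with the following property. Each block has a neighbourhood in $X$ which is biholomorphic to a neighbourhood of the corresponding block of $(\F',\G')$, by a map that respects the exceptional components and sends $\widetilde\Gamma$ to $\widetilde\J_{\F',\G'}$.

Consequently, as $(\F',\G')$ runs over the pairs with the given data, and $C',D'$ denote their curves of separatrices, the equisingularity types of $(C',D',\J_{\F',\G'})$ are exactly those of $(C,D,\Gamma)$ with $\Gamma$ admissible.
\end{Theorem}

The second assertion follows from the first and from Theorem~\ref{th:dec}. Indeed, these equisingularity types depend only on the dual graph and on the germs of $\E$ and of the strict transform at their common points, and such germs can be transported from one surface to the other.

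We shall modify $X$ by cutting it along circles drawn on non-collinear components, and regluing. The circles avoid the corners, $\widetilde Z$ and the blocks, and the gluing maps preserve the self-intersections. By Castelnuovo's criterion the new surface is again a composition of blow-ups of a smooth point. It carries copies of $\widetilde C$, $\widetilde D$ and $T_\Gamma$, for which we keep the same notation.

\subsection{Clusters and normalization}
Join two components if they meet at a corner where $\Theta\neq0$. This divides the non-collinear components into trees, which we call \emph{clusters}. A non-zero form $\M_E$ has at least two poles, and each pole is a point of $\widetilde Z$ or a corner where $\Theta\ne0$. Hence an end of a cluster meets $\widetilde Z$.

In each cluster choose one point of $\widetilde Z$, the \emph{exit}. Say that the cluster and its components have \emph{type $\F$} if the exit lies on $\widetilde C$, and \emph{type $\G$} otherwise. For $E$ in the cluster, let $P_E$ be the exit if the exit lies on $E$. Otherwise let $P_E$ be the corner of $E$ that leads towards the exit.

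\begin{Lemma}\label{lem:norm}
After regluing $X$, without changing the data, we may assume that $\Gamma$ has an equation $\gamma$ such that $\widehat\gamma$ is a section of $\K_Z$ with divisor $T_\Gamma$ and $\widehat\gamma\equiv\Theta$.
\end{Lemma}
\begin{proof}
Let $T$ be as in the proof of Theorem~\ref{th:dec}. Since $T_\Gamma\cdot E=T\cdot E$ for all $E$, we have $\pi^*\Gamma-T_\Gamma=\pi^*\J-T$. So $\widehat\gamma$ is a section of $\K_Z$ with divisor $T_\Gamma$. It vanishes on the collinear components. On a non-collinear $E$ it has the same divisor as $\Theta$, so it equals $c_E\Theta$ for a constant $c_E\ne0$. This constant is the same throughout a cluster. We must make it the same for all clusters.

Fix one cluster and treat the others in order of increasing distance from it. The path from another cluster to the fixed one leaves through a corner $P$ of a component $E$ with $r=r_E(P)\geq1$. Take coordinates $(s,t)$ at $P$ such that $t|_E$ is a rational function of degree one. Cut along a small circle around $P$ in $E$, and reglue by $(s,t)\mapsto(s,ct)$. The outer coordinate identifies the new $E$ with the old one. The data are unchanged, and so is the residue of $\Theta$ along each component.

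On each side of the circle, the new $\widehat\gamma$ is the old one times a unit. This unit is constant along $E$ outside the circle, where both forms are constant multiples of $\Theta$. It is also constant on every compact component. So the constants $c_F$ on each side are multiplied by a common factor. Since $\widehat\gamma|_E$ and $\Theta|_E$ have order $r$ at $P$, the ratio of the two factors is $c^{\pm r}$. A suitable $c$ gives the current cluster the same constant as the clusters already treated. Finally, divide $\gamma$ by the common constant.
\end{proof}

\subsection{A solution with auxiliary poles}
We use the tree model of \cite{KL}. A \emph{bar} is a pair $B=(\varphi,h_B)$, where $h_B=h(\sigma,\tau)$ for two distinct roots of $Z$, and $\varphi$ is their common part of order less than $h_B$. Write $\rho\in B$ if $\rho=\varphi+c_\rho x^{h_B}+\cdots$. The roots in $B$ with a given value of $c_\rho$ form a \emph{trunk}. A trunk is either a single root or the set of roots of another bar, a \emph{successor} of $B$. The bars thus form a tree growing upwards from a first bar.

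The substitution $x=u^n$, $y=\varphi+zx^{h_B}$ sends the generic points of $u=0$ to generic points of a component $E_B$ of $\E$, the same for conjugate bars (see \cite[Appendix A]{Cor}). At these points it transforms a basis of $\Omega$ into a basis equivalent to $\xi,dz$. We give $B$ the collinearity and the type of $E_B$.

To each non-collinear bar attach \emph{auxiliary roots} $\phi=\varphi+c_\phi x^{h_B}$, with generic constants $c_\phi$. Take at least as many as there are trunks, and include all their conjugates. They define a curve $\Phi$ whose strict transform meets $\E$ at generic points of non-collinear components. Add those of type $\F$ to $\Sigma_C$ to form $S_1$, and those of type $\G$ to $\Sigma_D$ to form $S_2$.

Let $\U$ be generated by the functions $v_\phi=x^{h_B}/(y-\phi)$. For a root $\rho$ of $Z$ we have $h(\phi,\rho)\le h_B$ and
$$v_\phi e_\rho=\frac{x^{h_B}}{\phi-\rho}(e_\phi-e_\rho).$$
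Therefore $\U\,\R(\Sigma_Z)\subset\R(S)$. Also, $v_\phi$ is bounded near a generic point of each component of $\E$, because a Puiseux series having contact greater than $h_B$ with $\phi$ defines a branch whose strict transform meets $\widetilde\Phi$.

\begin{Lemma}\label{lem:linear}
With these choices, the image of $L$ contains every $e_\sigma$ with $\sigma\in S$.
\end{Lemma}
\begin{proof}
We use only forms $\alpha=a_0\xi+\sum a_\rho\ell_\rho$ and $R=\sum b_\rho e_\rho$ with constant coefficients, and we reduce products modulo $u$. Make the substitution of a bar $B$ and set $u=0$. The two forms become $\kappa_B(\alpha)\xi+\alpha_B\,dz$ and $R_B\,\xi\wedge dz$, where
$$\alpha_B=\sum_{\rho\in B}\frac{a_\rho}{z-c_\rho},\qquad R_B=\sum_{\rho\in B}\frac{b_\rho}{z-c_\rho}.$$
Put $\tr_B\alpha=\sum_{\rho\in B}a_\rho$ and $\tr_BR=\sum_{\rho\in B}b_\rho$. On the first bar $\kappa_B(\alpha)=a_0+h_B\tr_B\alpha$. For a successor $B'$ of $B$,
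\begin{equation}\label{eq:kappa}
\kappa_{B'}(\alpha)=\kappa_B(\alpha)+(h_{B'}-h_B)\tr_{B'}\alpha ,
\end{equation}
and $\tr_{B'}R$ is the residue of $R_B$ at the trunk of $B'$.

The numbers $\kappa_B(\omega_\lambda)$ and $\kappa_B(\eta_\mu)$ are non-zero by Lemma~\ref{lem:model}. Hence
$$\Theta_B=\kappa_B(\omega_\lambda)(\eta_\mu)_B-\kappa_B(\eta_\mu)(\omega_\lambda)_B$$
has a pole at every trunk consisting of a single root of $Z$. It is zero exactly when $B$ is collinear. On the first bar, $\tr_B\Theta=0$ by \eqref{eq:wedge}.

A form $R$ is zero if all the $R_B$ are zero. We reduce a given $R$ to zero in two steps, by subtracting elements of the image of $L$.

\smallskip
\emph{Step 1: we obtain $\tr_BR=0$ for all $B$ with $\tr_B\Theta=0$, and $R_B=0$ for all collinear $B$.}
Let $\mathcal P$ be the set of non-collinear bars with $\tr_B\Theta=0$. All the trunks of a collinear bar are successors on which $\Theta$ has trace zero. By descending induction, it is therefore enough to obtain $\tr_BR=0$ for $B\in\mathcal P$.

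Let $B\in\mathcal P$ have type $\F$; the other type is symmetric. Let $B=B_0,B_1,\dots,B_k$ be the chain descending to the first bar. We define a form $\alpha$. Put $a_\phi=1$ for one auxiliary root attached to $B$, put $a_\rho=0$ for all other $\rho\in B$, and set $\kappa_0=c_0=0$. For $i=1,\dots,k$ put successively
\begin{gather*}
\kappa_i=\kappa_{i-1}-(h_{B_{i-1}}-h_{B_i})\tr_{B_{i-1}}\alpha,\qquad c_i=\kappa_i/\kappa_{B_i}(\omega_\lambda),\\
a_\rho=c_i\lambda_\rho\quad\text{for }\rho\in B_i\setminus B_{i-1},
\end{gather*}
where $\lambda_\rho=0$ if $\rho\notin\Sigma_C$. Choose $a_0$ so that $\kappa_{B_k}(\alpha)=\kappa_k$.

By \eqref{eq:kappa}, $\kappa_{B_i}(\alpha)=\kappa_i$ for all $i$. Moreover, on a bar $B'$ outside the chain, $\alpha$ coincides with $c_i\omega_\lambda$, where $B_i$ is the highest bar of the chain below $B'$. Thus $\alpha\wedge\eta_\mu$ has trace zero on every $B'\in\mathcal P$ outside the chain. Its trace on $B$ is $-\kappa_B(\eta_\mu)\neq0$. These forms, one for each $B\in\mathcal P$, give an invertible triangular system for the traces on $\mathcal P$. This completes Step 1.

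\smallskip
\emph{Step 2: we obtain $R_B=0$ on the non-collinear bars, in order of increasing height.}
Let $B$ be the current bar, say of type $\F$. Then $\tr_BR=0$: this follows from Step 1 for the first bar, and otherwise from the vanishing of $R$ on the preceding bar. By Step 1, the poles of $R_B$ are poles of $\Theta_B$ or auxiliary points $c_\phi$.

On $B$, the function $v_\phi$ of an auxiliary root attached to $B$ becomes $1/(z-c_\phi)$. Since Cauchy matrices are invertible, some combination $v$ of these functions takes the value $-R_B/\Theta_B$ at each pole of $\Theta_B$. Then $R_B+v\Theta_B$ has only simple poles, located at the $c_\phi$, and it is $O(z^{-2})$ at infinity. So it equals $-\kappa_B(\eta_\mu)\alpha_B$ for a form $\alpha=\sum a_\phi\ell_\phi$, supported on the auxiliary roots attached to $B$, with $\sum a_\phi=0$.

We have $\kappa_B(\alpha)=0$, and $\alpha$ vanishes on all other bars. The function $v$ is constant on each bar above $B$, and zero on the remaining bars other than $B$. Hence $L(\alpha,0,v)$ equals $R$ on $B$, is a constant multiple of $\Theta$ on each bar above $B$, and is zero elsewhere. Subtracting it makes $R_B$ zero and preserves everything already obtained.
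\end{proof}

Apply Lemmas~\ref{lem:approx} and~\ref{lem:ram} with $k$ large. We obtain $\omega_1$, $\eta_1$ and $U$ with the following properties.
\begin{itemize}
\item Away from the branches of $\widetilde\Phi$ of type $\F$, the form $\omega_1$ is a section of $\Omega_C$, and $\omega_1\equiv\omega_\lambda$.
\item Away from those of type $\G$, the form $\eta_1$ is a section of $\Omega_D$, and $\eta_1\equiv\eta_\mu$.
\item Away from $\widetilde\Phi$, the function $U$ is holomorphic and equal to $1$ on $\E$, and
\begin{equation}\label{eq:outer}
\omega_1\wedge\eta_1-U\widehat\gamma\quad\text{is a section of }\K_Z(-A).
\end{equation}
\end{itemize}

\subsection{Removing the auxiliary poles}
In each non-collinear $E$ choose a smoothly bounded closed disc $\Delta_E$. Its interior must contain $P_E$, the points of $\widetilde\Phi\cap E$, and the corners of $E$ where $\Theta\ne0$. The disc must contain no zero of $\Theta$ and no point of $\widetilde Z$ other than the exit. Let $N\geq1$ be the largest coefficient of $A$.

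\begin{Lemma}\label{lem:surgery}
Let $\Delta$ be the union of the discs $\Delta_E$ of a cluster of type $\F$. There are a section $\omega_2\equiv\omega_\lambda$ of $\Omega_C$ near $\Delta$, and biholomorphisms $\psi_E$ near the circles $\partial\Delta_E$, such that:
\begin{enumerate}
\item[(i)] $\psi_E$ is the identity on $E$ and on its normal bundle;
\item[(ii)] up to factors equal to $1$ on $E$, we have $\psi_E^*\eta_1=\eta_1$, and $\psi_E^*\omega_1$ agrees with $\omega_2$ modulo $\Omega(-NE)$.
\end{enumerate}
The symmetric statement holds for type $\G$.
\end{Lemma}
\begin{proof}
Start with $\omega_2=\omega_\lambda$ and $\psi_E=\mathrm{id}$, and treat the components in order of decreasing distance from the exit. Let $E$ be the current one. Near $\Delta_E$ choose a reduced equation $s$ of $E$, and a function $z$ that restricts to an affine coordinate on $E$. Near $\partial\Delta_E$, a form congruent to $\omega_\lambda$ can be written, after division by a unit equal to $\kappa_E$ on $E$, as
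$$\frac{ds}s+\theta_0+s\theta_1+s^2\theta_2+\cdots,$$
where the $\theta_j$ are holomorphic $1$-forms in $z$. The form $\theta_0$ depends only on $\omega_\lambda$. It extends meromorphically to $\Delta_E$, with residue $-\mathcal I$ at $P_E$, where $\mathcal I=\mathcal I_{P_E}(\F,E)\notin\mathbb Q_{\ge0}$.

Suppose that the expansions of $\psi_E^*\omega_1$ and $\omega_2$ agree below order $j$, with $1\le j<N$. There are two ways to change the terms of order $j$ without affecting the lower ones.

(a) Since $\Theta\neq0$ on $\partial\Delta_E$, there is a logarithmic vector field $V$ near this circle with $\eta_1(V)=0$ and $\omega_\lambda(V)=\kappa_E$. Let $p(z)$ be holomorphic near the circle. The time-one flow of $s^jp\,V$ satisfies (i) and preserves the foliation $\eta_1=0$. The leading term of the Lie derivative of the normalized form is $d(s^jp)$. After normalizing again, we see that composing $\psi_E$ with this flow adds $dp-jp\,\theta_0$ to $\theta_j$.

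(b) Let $q=\prod(z-z_i)^N$, where the $z_i$ are the corners in $\Delta_E$ other than $P_E$, and let $p$ be a polynomial. We can add $qp\,dz$ to the term $\theta_j$ of $\omega_2$. Indeed, a union of slightly larger open discs has a Stein neighbourhood \cite{Siu}. By Cartan's Theorem B, there is a section of $\Omega_C$ near $\Delta$ with leading term $\kappa_Es^jqp\,dz$ along $E$ which vanishes on the other component through $P_E$, if there is one, and vanishes to order $N$ on all remaining components of the cluster. Adding it to $\omega_2$ does not disturb the components already treated.

Let $H=\exp(-j\int\theta_0)$ near the circle, so that $dp-jp\,\theta_0=H^{-1}d(Hp)$. If $H$ is not single-valued, (a) produces every holomorphic $1$-form. If $H$ is single-valued, (a) produces the forms $\vartheta$ with $\oint_{\partial\Delta_E}H\vartheta=0$. It then suffices to find a polynomial $p$ with $\oint Hqp\,dz\neq0$.

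If there were none, $Hq$ would extend holomorphically to $\Delta_E$. Then $H$ would be meromorphic on $\Delta_E$ and holomorphic at $P_E$. From $dH/H=-j\theta_0$, its order at $P_E$ would be $j\mathcal I$. This contradicts $\mathcal I\notin\mathbb Q_{\ge0}$. So the terms of order $j$ can be matched, and induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $Y_2$ be a neighbourhood of the union of all the discs $\Delta_E$, and let $Y_1$ be a neighbourhood of the closure of its complement in $\E$. On $Y_1$ we have the pair $(\omega_1,\eta_1)$. On $Y_2$, Lemma~\ref{lem:surgery} gives a pair $(\omega_2,\eta_2)$, where $\eta_2=\eta_1$ on clusters of type $\F$ and $\omega_2=\omega_1$ on clusters of type $\G$. Glue $Y_1$ and $Y_2$ by the maps $\psi_E$, after shrinking them, to obtain a surface $X'$. Lemma~\ref{lem:van} holds on $X'$ with the same divisor $A$.

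On $Y_1\cap Y_2$ we have $\omega_1=c\,\omega_2$ modulo $A$, where $c=1$ on $\E$. Apply $H^1(\OO(-\E))=0$ to $\log c$. After multiplying the $\omega_i$ by units equal to $1$ on $\E$, we may assume $c=1$. Since $H^1(\Omega_C(-A))=0$, there is a global section $\omega'$ of $\Omega_C$ on $X'$ that agrees with each $\omega_i$ modulo $A$. We obtain $\eta'$ in the same way.

On each $Y_i$, the form $\omega'\wedge\eta'$ agrees modulo $A$ with a section $\Theta_i$ of $\K_Z$ whose divisor is $T_\Gamma\cap Y_i$. On $Y_1$ this follows from \eqref{eq:outer}. On $Y_2$ it holds because $\Theta$ has no zeros on the discs and $T_\Gamma$ does not meet them. On the overlap the $\Theta_i$ do not vanish, so $\log(\Theta_1/\Theta_2)$ is a section of $\OO(-A)$. Since $H^1(\OO(-A))=0$, we get a global section $\Theta'$ of $\K_Z$ with divisor $T_\Gamma$ that agrees with $\omega'\wedge\eta'$ modulo $A$.

The forms $\omega'$ and $\eta'$ have the same residues as $\omega_\lambda$ and $\eta_\mu$. By Lemma~\ref{lem:van} we can add a section of $\Omega_D(-A)$ to $\eta'$ so that $\omega'\wedge\eta'=\Theta'$ exactly. Contract $\E$. By Lemma~\ref{lem:model}, the two forms define foliations $\F'$ and $\G'$ with the required data. The strict transform of their jacobian curve is the copy of $\widetilde\Gamma$. None of the regluings affected a neighbourhood of a block, so the theorem follows.
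\end{proof}

\section{Dicritical foliations}\label{sec:dic}

The proof above uses a separatrix in each cluster to absorb the error of holonomy. A dicritical foliation may have none available, and the converse can then fail.

Let $\F$ and $\G$ be given by the logarithmic differentials of
$$\frac{\prod_{a=1}^3(y-ax)}{y^5}\qquad\text{and}\qquad\frac{\prod_{a=1}^3(y-ax-x^2)}{(y-x^9)^5}.$$
Blow up nine times along $y=0$, creating $E^1,\dots,E^9$. For $a=1,2,3$, blow up the point of $E^1$ in the direction $y=ax$, creating $F_a$. Then blow up the points where $y=ax$ and $y=ax+x^2$ cross $F_a$, creating $F_a'$ and $F_a''$.

Both forms have residue $3-5j$ along $E^j$ and $-1$ along $F_a$. Their residues are $0$ and $-1$ along $F_a'$, and $-1$ and $0$ along $F_a''$. So both foliations are reduced, without saddle-nodes, and $F_a'$ is dicritical for $\F$ while $F_a''$ is dicritical for $\G$. By Lemma~\ref{lem:r} the only block is $E^1\cup\dots\cup E^8$. Its non-zero weights are $w_{E^1}=2$ and $w_{F_a}=w_{E^9}=1$.

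\begin{Proposition}\label{prop:dic}
The branch $\Gamma=\{(y-x^2)^7=x^{15}\}$ is admissible for this pair. No pair with the same data has a jacobian curve equisingular to $\Gamma$.
\end{Proposition}
\begin{proof}
The strict transform $\widetilde\Gamma$ meets only $E^2$, with intersection number $7$. We have $(E^1)^2=-5$ and $(E^j)^2=-2$ for $2\le j\le8$. Thus Theorem~\ref{th:dec}(i) holds with $\delta_{E^1}=1$ and $\delta_{E^j}=9-j$ for $2\leq j\leq8$.

Suppose that $(\F',\G')$ has the same data and that its jacobian curve $\J'$ is equisingular to $\Gamma$. Let $C'$ and $D'$ be the separatrices of $\F'$ and $\G'$ attached to $E^9$. Theorem~\ref{th:dec} gives $(\J',C')_0=14$ and $\delta_{E^1}=1$. On the first blow-up, let $Q$ be the point of $E^1$ lying on $\widetilde C'$. Take coordinates at $Q$ with $E^1=(s=0)$ and $\widetilde C'=(t=0)$. The strict transform of $\J'$ has multiplicity $7$ at $Q$ and meets each axis with multiplicity $7$. So it has an equation
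\begin{equation}\label{eq:cone}
\widetilde J=(t-cs)^7+\text{terms of degree at least }8,\qquad c\ne0.
\end{equation}

We now examine the holonomy of $\F'$. By \cite{MM}, a non-degenerate singular point with negative rational index is linearizable if the holonomy of one of its separatrices is periodic. The component $F_a''$ contains a single singular point, so its holonomy is trivial. That point has index $-1$, so the holonomy of $F_a$ around it is trivial too. The only other singular point on $F_a$ is $F_a\cap E^1$, which is therefore linearizable. Its index along $E^1$ is $-1/2$, so the holonomy of $E^1$ around it is an involution.

An involution with multiplier $-1$ has the form $-s+bs^2-b^2s^3+O(s^4)$, which is the $3$-jet of a M\"obius map. The holonomy of $E^1$ around $Q$ is a product of three such involutions. It therefore has the $3$-jet of a M\"obius map with multiplier $-1$, and its square is $s+O(s^4)$.

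On the first blow-up, $\F'$ is a generalized curve at $Q$ with separatrices $st=0$. So $Q$ is a simple singular point, with index $-5/2$ along $E^1$. Multiplying $s$ by a unit, we bring the foliation to the form
$$2\frac{ds}s+5(1+k\,s^2t^5)\frac{dt}t+O(s^3).$$
The coefficient of $s^3$ in the square of the holonomy is a non-zero multiple of $k$. Hence $k=0$.

The same argument applies to $\G'$, whose separatrix has an equation $t'=t+O(s^8)$. So $\G'$ is given by $d\log(s^2t'^5e^{\epsilon})+O(s^3)$, with $\epsilon$ holomorphic at $Q$. Take the wedge product of these two logarithmic forms, and use $\delta_{E^1}=1$. For some unit $U$ we obtain
$$U\,\frac{s\widetilde J}{t}=2t\,\partial_t\epsilon-5s\,\partial_s\epsilon+O(s^3),$$
as power series in $s$ with coefficients meromorphic in $t$. The coefficient of $s^2t^5$ on the right is zero. By \eqref{eq:cone}, on the left it is $-7c\,U(Q)\neq0$. This is a contradiction.
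\end{proof}

\end{document}
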